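\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbQ}{\mathbb Q}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\hcA}{\widehat{\mathcal A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\partial}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\un}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bl}{\mathbf l}
\newcommand{\step}[1]{\medskip\noindent\underline{\it #1}.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

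\title[Semisimple F-CohFTs of finite type]{Integrable systems of finite type from semisimple F-cohomological field theories: a classification by Dynkin diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The double ramification (DR) hierarchy of an F-cohomological field theory (F-CohFT) is of finite type if its equations are polynomial in the dispersive parameter. Buryak and Gubarevich asked which F-CohFTs have this property. We prove that any such semisimple invertible theory, with or without unit, is obtained on curves of compact type from a direct sum of theories attached to Dynkin diagrams by an $R$-matrix $(\Id-zA)^{-1}$, where $A$ is nilpotent and its image lies in the span of the units. These are exactly the theories whose hierarchy satisfies a slightly weaker finiteness condition after a Miura transformation. For CohFTs the answer is an ADE classification: a semisimple CohFT has a DR hierarchy of finite type if and only if it is a direct sum of shifted and rescaled theories of simple singularities. No homogeneity is assumed.
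\end{abstract}

\maketitle

\section{Introduction}

The Witten--Kontsevich theorem~\cite{Wit91,Kon92}, which relates psi-classes on the moduli spaces~$\oM_{g,n}$ of stable curves to the Korteweg--de Vries (KdV) hierarchy, is the first case of a general correspondence. A cohomological field theory (CohFT) gives rise to two integrable systems, the \emph{Dubrovin--Zhang (DZ) hierarchy}~\cite{DZ01} and the \emph{double ramification (DR) hierarchy}~\cite{Bur15}. Both constructions extend to \emph{F-cohomological field theories} (F-CohFTs)~\cite{BR21,ABLR21,BS24}, and the two hierarchies are now known to be Miura equivalent~\cite{BLS24,BSS24}.

\medskip

In one respect the KdV hierarchy is exceptional. Its equations are PDEs in the usual sense, whereas a general DR hierarchy consists of power series in a dispersive parameter $\eps$ and involves derivatives of all orders. Buryak and Gubarevich~\cite{BG23} called a DR hierarchy \emph{of finite type} if these series terminate, and asked for which F-CohFTs this happens. The examples known before their work came from simple singularities~\cite{GM05,FJR13} and their foldings~\cite{LRZ15}. They found a new family by applying a nilpotent linear $R$-matrix to a trivial theory. Buryak and Troshkin~\cite{BT23} then identified the rank $2$ members of this family with reciprocal transforms of two KdV hierarchies. We know of no published result that restricts the possible examples in arbitrary rank.

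\medskip

In this paper we show that, for semisimple invertible theories, these two sources of examples and their combinations account for everything. By~\cite{BRR26}, such a theory is described on curves of compact type by an arbitrary matrix power series and an arbitrary vector power series. We prove that finite type forces it to be a direct sum of theories attached to Dynkin diagrams, twisted by an $R$-matrix $(\Id-zA)^{-1}$ with a nilpotent $A$ of a special form. This condition is necessary and sufficient for a Miura invariant version of finiteness (Theorem~\ref{thm:main}). For CohFTs we show that neither the twist nor the non-simply-laced diagrams can occur, so that finite type characterizes the ADE theories among all semisimple CohFTs (Theorem~\ref{thm:ADE}). We also obtain new hierarchies of finite type for all Dynkin diagrams (Theorem~\ref{thm:triangular}).

\medskip

The root system has to be found without an Euler vector field or a metric. We compute the phase shift of two interacting waves in terms of the $R$-matrix. For a hierarchy of finite type it is a rational function on the square of the spectral curve, with poles at three-wave resonances. Its residues turn out to be Cartan integers, and a count of poles shows that the dispersion relation is a line in the orbit space of the Weyl group.

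Several ideas come from elsewhere. The use of resonances as obstructions to integrability goes back to Zakharov and Schulman~\cite{ZS80}, and it underlies the scalar classification of Sanders and Wang~\cite{SW98}. Our dispersion functions and phase shifts are analogues of the period vectors and phase factors of singularity theory~\cite{GM05,BM13}, and Lemma~\ref{lem:PL} is a Picard--Lefschetz formula. Proposition~\ref{prop:reciprocal} extends the point of view of~\cite{BT23} to arbitrary $R$-matrices.

\begin{remark}
Some nondegeneracy in positive genus is needed, because every theory that vanishes for $g\ge1$ is of finite type. We do not treat non-invertible or non-semisimple theories. Also, outside the cases covered by Theorems~\ref{thm:ADE} and~\ref{thm:triangular} and Example~\ref{ex:new}, we do not decide for which $A$ the equations are polynomial in $\eps$ in the DR variables themselves.
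\end{remark}

\subsection*{Notation and conventions}
\begin{itemize}
\item Repeated upper and lower Greek indices are summed over.
\item Cohomology has complex coefficients, and a class in $H^{2d}$ is said to have degree $d$.
\item Standard facts on root systems and invariants of Weyl groups are taken from~\cite{Bou}.
\end{itemize}

\section{F-cohomological field theories and their hierarchies}

\subsection{F-CohFTs without unit and $R$-matrices}

An \emph{F-CohFT without unit} on an $N$-dimensional space $V$ is a collection of $S_n$-equivariant linear maps
$$
c_{g,n+1}\colon V^{\otimes n}\to V\otimes H^{\mathrm{even}}(\oM_{g,n+1}),\qquad 2g-1+n>0,
$$
whose pullback under a separating gluing map is the composition of the maps on the two factors. The first marked point is the output. A vector $e$ is a \emph{unit} if inserting it gives the pullback under the forgetful map and $c_{0,3}(v\otimes e)=v$. The words ``without unit'' mean only that no unit is required. A CohFT with metric $\eta$ gives an F-CohFT by raising an index. All CohFTs in this paper have a unit.

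We call $c$ \emph{semisimple} if the product $c_{0,3}$ has a basis of orthogonal idempotents $e_1,\dots,e_N$. We then put $e=\sum e_i$. The degree zero part of $c$ is the theory $c^{\triv,G}$ that sends $e_i^{\otimes n}$ to $(G^i)^ge_i$ and kills mixed tensors. We call $c$ \emph{invertible} if all $G^i\ne0$. A semisimple CohFT is invertible, since $G^i=\eta(e_i,e_i)^{-1}$.

\medskip

An \emph{$R$-matrix} is a series $R(z)=\Id+\sum_{m\ge1}R_mz^m$ of operators on $V$. Put
$$
E(z,w)=\sum_{m,n\ge0}E_{m,n}z^mw^n:=\frac{\Id-R^{-1}(z)R(-w)}{z+w}.
$$
The theory $Rc$ is the sum over stable rooted trees, weighted by $1/|\mathrm{Aut}|$, with $c$ at the vertices, $R^{-1}(\psi)$ at the inputs, $R(-\psi)$ at the output, and $E(\psi',\psi'')$ at the edges, where $\psi'$ is on the side of the root. This is a left action. For $T\in z^2V[[z]]$, the translation $Tc$ is obtained by inserting $T(\psi)$ at $l$ additional points, forgetting them, dividing by $l!$ and summing over~$l$. If $c$ has a unit $e$ and $T=z(e-R^{-1}e)$, then $RTc$ has the unit $e$~\cite{ABLR23}. We write $c\simeq c'$ if two theories agree on curves of compact type.

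\begin{theorem}[{\cite[Theorem A]{BRR26}}]\label{thm:BRR}
If $c$ is semisimple and invertible, then $c\simeq RTc^{\triv,G}$ for unique $R$ and $T$.
\end{theorem}

We encode $R$, $T$ and $G$ as follows. Let $\lambda=\zeta^2/2$ and $\xi_d=\zeta^{2d+1}/(2d+1)!!$, so that $\d_\lambda\xi_{d+1}=\xi_d$. For $f=\sum f_dz^d$ put $\widehat f=\sum f_d\xi_d(\zeta)$, and similarly in two variables. With $y(z)=e-T(z)/z$ and $\kappa_i=2/\sqrt{G^i}$, the \emph{dispersion functions} of $c$ are the odd series
\begin{equation}\label{eq:dispersion}
k^{(i)}:=\kappa_i\,\widehat{y^i},\qquad \omega^{(i)}_{\nu,d}:=\kappa_i\big(z^d(R^{-1})^i_\nu\big)^{\wedge},\qquad 1\le i,\nu\le N,\quad d\ge0.
\end{equation}

\subsection{DR hierarchy}

Let $\hcA=\mbC[[u^*]][u^*_{\ge1}][[\eps]]$ be the ring of differential polynomials, graded by $\deg u^\mu_n=n$ and $\deg\eps=-1$. The \emph{DR hierarchy} of $c$ consists of the commuting flows $\d u/\d t^\nu_d=\d_xP_{\nu,d}$, where
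$$
P_{\nu,d}=\sum_{g,n}\frac{\eps^{2g}}{n!}\sum_{l_1+\dots+l_n=2g}\mathrm{Coef}_{a_1^{l_1}\cdots a_n^{l_n}}\left(\int_{\DR_g(-\sum a_j,0,a_1,\dots,a_n)}\hspace{-1cm}\lambda_g\psi_2^d\,c_{g,n+2}\Big(e_\nu\otimes\bigotimes_je_{\mu_j}\Big)\right)\prod_ju^{\mu_j}_{l_j}.
$$
Because of the factor $\lambda_g$, theories that agree on compact type have the same DR hierarchy. A \emph{Miura transformation} is a change of variables of degree $0$ whose limit at $\eps=0$ is an invertible formal change of coordinates fixing the origin.

A homogeneous differential polynomial is a series in the monomials $u^{\mu_1}_{l_1}\cdots u^{\mu_n}_{l_n}$, $l_j\ge1$, with coefficients in $\mbC[[u^*]]$ times powers of $\eps$. We call it \emph{finite} if only finitely many such monomials occur, and \emph{almost finite} if only finitely many occur for each $n$. A hierarchy is of \emph{finite type} or of \emph{almost finite type} if all its right-hand sides have the corresponding property.

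\medskip

Suppose that $c$ has a unit $e$. Put $t(z)=\sum_d t^\mu_de_\mu z^d$ and
$$
F^n(t)=\sum_{g,l}\frac{\eps^{2g}}{l!}\int_{\oM_{g,l+1}}\psi_1^n\,c_{g,l+1}\big(t(\psi_2)\otimes\cdots\otimes t(\psi_{l+1})\big).
$$
Let $\d_x$ act as the derivative in $t^*_0$ along $e$, and let $v^\tp=\d_xF^0$. A differential polynomial that vanishes on $v^\tp$ is zero. The next theorem was reduced to tautological relations in~\cite[Section~4]{BS24}, and these were proved in~\cite{BLS24,BSS24}.

\begin{theorem}\label{thm:DZ}
There are $V$-valued differential polynomials $\Omega^n_{\mu,d}$ of degree $0$ such that $\d F^n/\d t^\mu_d=\Omega^n_{\mu,d}(v^\tp)$. The flows $D_{\mu,d}v=\d_x\Omega^0_{\mu,d}$, which form the DZ hierarchy, are related to the DR hierarchy by a Miura transformation $u=v+O(\eps)$.
\end{theorem}

\subsection{Dynkin theories}

Let $\Phi\subset\fh^*$ be an irreducible reduced root system of rank $N$, with Weyl group $W$, Coxeter number $h$ and exponents $1=m_1\le\dots\le m_N=h-1$. Let $I_\gamma$ be Saito's flat generators of $\mbC[\fh]^W$, with $\deg I_\gamma=m_\gamma+1$.

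If $\Phi$ is simply laced, the corresponding simple singularity has a homogeneous CohFT~\cite{FJR13} whose Frobenius manifold is $\fh/W$. A \emph{Dynkin theory} of type $\Phi$ is the shift of this CohFT to a semisimple point, with its genus $g$ part multiplied by $a^g$ for some $a\in\mbC^*$.

The systems $B_n,C_n,F_4,G_2$ are the restrictions of $D_{n+1},A_{2n-1},E_6,D_4$ to the fixed space of a group of diagram automorphisms. For them we shift to a fixed semisimple point, rescale, and restrict the F-CohFT to the invariant part of $V$, as in~\cite{LRZ15}.

\medskip

A parametrized line $\lambda\mapsto\fh/W$ is called \emph{regular} if $I_1,\dots,I_{N-1}$ are constant on it, $I_N$ is a nonconstant affine function of $\lambda$, and the roots vanishing at any point above it are pairwise orthogonal or opposite. We use two standard facts.

\medskip

\noindent{\bf (D1)} Every Dynkin theory is attached to a regular line, and every regular line occurs, in the following sense. Let $x(\lambda)\in\fh$ be the multivalued lift of the line. There are $N$ vanishing roots $\pm\alpha_i$, with $\alpha_i(x(r_i))=0$. There is a basis $\varphi_1=e,\varphi_2,\dots,\varphi_N$ of $V$, and there are locally bounded algebraic functions $\omega_{\gamma,d}(\lambda)\in\fh$ with the same monodromy as $x=\omega_{1,0}$, such that the dispersion functions in this basis are the expansions of $\alpha_i(x)$ and $\alpha_i(\omega_{\gamma,d})$ at $\lambda=r_i+\zeta^2/2$. The monodromy at infinity is a Coxeter element. The leading term of $\omega_{\gamma,d}$ at infinity is a nonzero multiple of $\lambda^{d+m_\gamma/h}x_\gamma$, where $x_1,\dots,x_N$ is an eigenbasis of the monodromy and no root vanishes on $x_1$.

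\medskip

\noindent{\bf (D2)} Put $q_\gamma=(m_\gamma-1)/h$. The $\varphi_\nu$-component of $c_{g,n+1}(\otimes_j\varphi_{\gamma_j})$ is a polynomial in the coordinates of the shift point, which have weights $1-q_\gamma\ge2/h$. The coefficient of a monomial of weight $\mathrm w$ has degree $(1-2/h)g+\sum_j q_{\gamma_j}-q_\nu-\mathrm w$.

\medskip

Fact (D2) is the homogeneity of the theory. For simply laced $\Phi$, fact (D1) combines Teleman's theorem~\cite{Tel12} with Givental's expansion of the period vectors near a critical value; see~\cite{GM05} and~\cite[Section~4]{BM13}. The functions $\omega_{\gamma,d}$ are the periods $I^{(-1-d)}$, and $\omega_{\gamma,0}$ is a multiple of the gradient of $I_\gamma$ at $x$ (cf.~\cite{Dub99}). The shift point fixes the line, and the constant $a$ rescales $x$. The other types follow by restriction to the invariants, where an orbit of idempotents gives one idempotent and one restricted vanishing root.

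\section{The classification}

For a direct sum $c^0=c^{[1]}\oplus\dots\oplus c^{[m]}$ of Dynkin theories on $V=V_1\oplus\dots\oplus V_m$, we denote by $\un_s\in V_s$ the units of the summands.

\begin{theorem}\label{thm:main}
For a semisimple invertible F-CohFT without unit $c$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The DR hierarchy of $c$ is Miura equivalent to a hierarchy of almost finite type.
\item[(b)] We have $c\simeq(\Id-zA)^{-1}c^0$, where $c^0$ is a direct sum of Dynkin theories and $A$ is a nilpotent operator whose image lies in the span of $\un_1,\dots,\un_m$.
\end{enumerate}
In particular, \textup{(b)} holds whenever the DR hierarchy is of finite type. If \textup{(b)} holds with $A^2=0$, then the DR hierarchy is Miura equivalent to a hierarchy of finite type.
\end{theorem}

The proof describes the hierarchy explicitly. It is the product of the DZ hierarchies of the summands, in which each factor undergoes a reciprocal transformation of its own space variable.

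\begin{theorem}\label{thm:ADE}
The DR hierarchy of a semisimple CohFT is of finite type if and only if the CohFT is a direct sum of Dynkin theories of types $A$, $D$, $E$.
\end{theorem}

\begin{theorem}\label{thm:triangular}
Let $c^0$ be a direct sum of Dynkin theories, and suppose that $A(V_t)$ lies in the span of $\un_1,\dots,\un_{t-1}$ for every $t$. Then the DR hierarchy of $(\Id-zA)^{-1}c^0$ is of finite type.
\end{theorem}

The invertible members of the family of~\cite{BG23} form the case where all summands have type~$A_1$ and $A^2=0$.

\section{$R$-matrices and the interaction of waves}

\subsection{Reciprocal transformations}

Let $c^0$ be an F-CohFT with unit $e$, and let $\Omega^n_{\mu,d}$ and $D_{\mu,d}$ be as in Theorem~\ref{thm:DZ}. Let $c=RTc^0$ and $y=e-T/z$. For $M=\sum_dM^{\mu,d}e_\mu z^d$ with coefficients in $\hcA$, put
$$
D_M=\sum_dM^{\mu,d}D_{\mu,d},\qquad E\Omega M=\sum_{m,n,d}z^mE_{m,n}\Omega^n_{\mu,d}M^{\mu,d}.
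$$
The polynomials $\Omega^n_{\mu,d}$ lie in the ideal $(v^*,\eps)$, and for dimension reasons they tend to zero in its adic topology as $n+d\to\infty$. We can therefore define
$$
M_{\nu,d}=(1-E\Omega)^{-1}z^dR^{-1}(z)e_\nu,\qquad Y=(1-E\Omega)^{-1}y.
$$

\begin{proposition}\label{prop:reciprocal}
Take $D_Y$ as the new $x$-derivative. Then the equations $\d v/\d t^\nu_d=D_{M_{\nu,d}}v$ form a hierarchy that is Miura equivalent to the DR hierarchy of $c$.
\end{proposition}

\begin{proof}
Modulo $\eps$ and jets of lower order, $D_Y^nv$ equals $v_n$ multiplied by a matrix in $v$ that is the identity at the origin. So the $D_Y^nv$ can be used as jet variables.

Suppose first that $y=R^{-1}e$, so that $c$ has the unit $e$. Summation over trees (cf.~\cite{BGU24}) expresses the potential $F^0$ of $c$ through the potentials of $c^0$ as
$$
\sum_m(-1)^mR_mF^m(\tilde t),\qquad\text{where}\quad \tilde t=R^{-1}t+T+\sum_{m,n}z^mE_{m,n}F^n(\tilde t).
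$$
By the chain rule, $\d/\d t^\nu_d$ and $\d_x$ act on differential polynomials evaluated at $v^\tp(\tilde t)$ as $D_{M_{\nu,d}}$ and $D_Y$. Hence the topological solution of $c$ is the value of
$$
w=\sum_{m,d}(-1)^mR_m\Omega^m_{\mu,d}Y^{\mu,d}=v+O(v^2)+O(\eps).
$$
In the variables $w$, our equations hold on the topological solution of $c$. They are therefore its DZ hierarchy, and Theorem~\ref{thm:DZ} applies.

\medskip

In general, add to $c^0$ the rank one trivial theory with $G=0$ and basis vector $e_\bullet$. Extend $R$ by $R^{-1}e_\bullet=e_\bullet+y-R^{-1}e$. The same $T$ now gives a theory $c^+$ with unit $e+e_\bullet$, to which the first case applies.

The image of $E$ lies in $V$. So a vertex of type $\bullet$ contributes only if it has genus $0$ and all its inputs are legs of type $\bullet$. It follows that $c^+$ restricts to $c$ on $V$. It also follows that the flows with $e_\nu\in V$ annihilate $u^\bullet$, and that on the locus $u^\bullet_*=0$ they form the DR hierarchy of $c$. On the locus $v^\bullet_*=0$ they form the hierarchy in the statement.

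On the latter locus $D_Y=\sum_d(Ry)^{\nu,d}D_{M_{\nu,d}}$. Thus the restriction of $u^\bullet$ to it is annihilated by~$D_Y$, and so it vanishes. The Miura transformation for $c^+$ therefore restricts to the required one.
\end{proof}

\subsection{Three-wave solutions}

Let $c\simeq RTc^{\triv,G}$ be semisimple and invertible. With $\lambda'=\zeta'^2/2$, put
\begin{equation}\label{eq:B}
B^{(ij)}(\zeta,\zeta'):=\d_{\lambda'}\left[\delta_{ij}\log\Big(\frac{\zeta-\zeta'}{\zeta+\zeta'}\Big)^2+\frac{4\kappa_i}{\kappa_j}\widehat{E^i_j}\right]=\frac{2\delta_{ij}\,\zeta}{\zeta'(\lambda'-\lambda)}+\frac{4\kappa_i}{\kappa_j}\d_{\lambda'}\widehat{E^i_j}.
\end{equation}
This series is odd in each variable. The operator $\d_\lambda+\d_{\lambda'}$ sends the logarithm to $-4/\zeta\zeta'$, and it sends $\widehat E$ to $\d_\lambda\d_{\lambda'}((z+w)E)^\wedge$. Hence
\begin{equation}\label{eq:rank}
(\d_\lambda+\d_{\lambda'})B^{(ij)}=-\d_\lambda\omega^{(i)}_{\nu,0}(\zeta)\,\chi^{\nu(j)}(\zeta'),\qquad \chi^{\nu(j)}:=\frac4{\kappa_j}\d_{\lambda'}^2\big(R(-w)^\nu_j\big)^\wedge.
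\end{equation}

Fix $i_1=i$ and $i_2=i_3=j$, and take formal variables $\zeta_1,\zeta_2,\zeta_3$. Consider symbols $X_1,X_2,X_3$ with $X_a^2=0$. Let $\d_x$ and $\d/\d t^\nu_d$ multiply $X_a$ by $k^{(i_a)}(\zeta_a)$ and $\omega^{(i_a)}_{\nu,d}(\zeta_a)$, respectively. A \emph{three-wave solution} is a solution, at $\eps=1$, of the form
$$
u=\sum_{\emptyset\ne S\subset\{1,2,3\}}a_SX_S,\qquad X_S=\prod_{a\in S}X_a,
$$
where $a_S$ is a power series in the $\zeta_a$, $a\in S$, divided by powers of the sums $\zeta_a+\zeta_b$, $a\neq b$. Homogeneous differential polynomials can be evaluated on such expressions, because each derivative raises the order in the $\zeta$'s.

\begin{lemma}\label{lem:waves}
Any hierarchy Miura equivalent to the DR hierarchy of $c$ has three-wave solutions with the following properties. We have $a_b=\zeta_b^2f_{i_b}(\zeta_b)$, where the $f_l$ are power series and the vectors $f_l(0)$ form a basis. The coefficients $a_S$ with $|S|\le2$ have no pole along $\delta:=\zeta_2+\zeta_3=0$, and
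$$
a_{123}=\frac{4\zeta_2^3}{\delta}B^{(ij)}(\zeta_1,\zeta_2)\,a_1+(\text{terms without a pole along }\delta=0).
$$
\end{lemma}

\begin{proof}
These properties are preserved by Miura transformations. Indeed, the new $a_S$ is the old one multiplied by an invertible matrix series in the total wave number of $S$, plus a polynomial in the $a_{S'}$ with $S'\subsetneq S$. So it is enough to consider the hierarchy of Proposition~\ref{prop:reciprocal} for $c^0=c^{\triv,G}$. The DZ hierarchy of $c^0$ consists of $N$ KdV hierarchies, with $\eps^2$ replaced by $G^l\eps^2$.

Take symbols $\tilde X_a$ with $\tilde X_a^2=0$, and put $\vartheta_a=\tilde X_a\,\d/\d\tilde X_a$. Let $C_{ab}=\big(\frac{\zeta_a-\zeta_b}{\zeta_a+\zeta_b}\big)^2$ if $i_a=i_b$, and $C_{ab}=1$ otherwise. Put
$$
\phi=\sum_S\phi_S\tilde X_S:=\log\sum_S\tilde X_S\prod_{a<b\in S}C_{ab},\qquad D_{l,d}=\sum_{i_a=l}\kappa_l\xi_d(\zeta_a)\vartheta_a.
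$$
By Hirota's soliton formula, $v^l=G^lD_{l,0}^2\phi$ solves the KdV hierarchies, and on this solution $\Omega^n_{l,d}=G^l(D_{l,n}D_{l,d}\phi)e_l$.

Put $E_{ab}=4(\kappa_{i_a}/\kappa_{i_b})\widehat{E^{i_a}_{i_b}}(\zeta_a,\zeta_b)$. The definition of $M_{\nu,d}$ says that $D_{M_{\nu,d}}=\sum_am_a\vartheta_a$, where
$$
m_a=\omega^{(i_a)}_{\nu,d}(\zeta_a)+\sum_{b,b'}E_{ab}(\vartheta_b\vartheta_{b'}\phi)\,m_{b'}.
$$
The same holds for $D_Y$, with $k^{(i_a)}$ in place of $\omega^{(i_a)}_{\nu,d}$. Therefore the elements
$$
X_a=\tilde X_a\exp\Big(-\sum_bE_{ab}\vartheta_b\phi\Big)
$$
have the required derivatives, and $v$, rewritten through them, is a three-wave solution. We have $a_b=4\zeta_b^2e_{i_b}$.

The only coefficients of $\phi$ with a pole along $\delta=0$ are
$$
\phi_{23}=-\frac{4\zeta_2\zeta_3}{\delta^2},\qquad \phi_{123}=C_{23}(C_{12}C_{13}-1)+O(1)=\frac{4\zeta_2^2}{\delta}\d_{\zeta_2}\log C_{12}+O(1).
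$$
The coefficient of $\tilde X_2\tilde X_3$ in $v$ is $4\delta^2\phi_{23}e_j$, which is regular. In the change of variables, $\phi_{23}$ appears only in the term $(E_{12}+E_{13})\phi_{23}X_1X_2X_3$ of $\tilde X_1$. Since $\widehat E$ is odd, $E_{12}+E_{13}=\delta\,\d_{\zeta_2}E_{12}+O(\delta^2)$. Adding the two polar contributions gives the formula for $a_{123}$.
\end{proof}

\section{From finiteness to root systems}\label{sec:roots}

Throughout this section, $c$ satisfies condition (a) of Theorem~\ref{thm:main}. We fix a hierarchy of almost finite type that is Miura equivalent to its DR hierarchy, put $\eps=1$, and write $I=(\nu,d)$ for the index of a flow. Each multilinear term in the expansion of a flow at $u=0$ is then a polynomial in the wave numbers of its arguments.

\subsection{The spectral curve}\label{subsec:curve}

The linear terms of the flows are commuting polynomial matrices $\Lambda_I(k)$, divisible by $k$. By Lemma~\ref{lem:waves}, their joint eigenvalues are the series $\omega_I^{(i)}$, expressed through $k=k^{(i)}$. Note that $\omega^{(i)}_{\nu,0}/k\to\delta^i_\nu$ as $k\to0$.

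Let $\Sigma$ be the normalization of the affine spectral curve of $\sum_{l=1}^N l\,\Lambda_{l,0}(k)/k$, and let $\overline\Sigma$ be its smooth completion. The curve may be disconnected. It has the following properties.
\begin{itemize}
\item The map $k\colon\Sigma\to\mbC$ is finite of degree $N$. It has $N$ simple zeros $o_1,\dots,o_N$, and each component contains at least one of them.
\item The eigenvalues $\omega_I$ are regular functions on $\Sigma$, with expansions $\omega_I^{(i)}$ at $o_i$. We choose rational right and left eigenvectors $\ba(p)$ and $\bl(p)$ with $\bl(p)\ba(p)=1$.
\item There is an involution $\sigma$ that fixes each $o_i$ and changes the signs of $k$ and of all $\omega_I$.
\item There is a rational $\sigma$-invariant $1$-form $d\lambda$ with $d\omega_{\nu,d+1}=\omega_{\nu,d}\,d\lambda$. It equals $\zeta\,d\zeta$ near $o_i$. We do not yet know that it is exact. We denote the dual vector field by $\d$.
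\end{itemize}

Let $K$ be a finite linear combination of the flows, with linear, bilinear and trilinear terms $\Lambda$, $K_2$, $K_3$ and with eigenvalue $\omega$. Put $\dot\omega=d\omega/dk$. We always take $K$ such that the numbers $\dot\omega(o_i)$ are distinct and $\dot\omega$ is nonconstant on each component. Then the following rational function on $\Sigma\times\Sigma$ is well defined:
$$
\Theta(p,q)=\bl(p)K_2\Big(\big[\omega(p)+\omega(q)-\Lambda(k(p)+k(q))\big]^{-1}K_2(\ba(p),\ba(q)),\ \ba(\sigma q)\Big).
$$
We call the curves $\{p\}\times\Sigma$ and $\Sigma\times\{q\}$ \emph{fibres}.

\begin{lemma}\label{lem:rational}
The series $B^{(ij)}$ and $\chi^{\nu(j)}$ are the expansions of rational functions $B$ on $\Sigma\times\Sigma$ and $\chi^\nu$ on $\Sigma$. Moreover,
\begin{equation}\label{eq:shift}
\varkappa(q)\big(\dot\omega(q)-\dot\omega(p)\big)B(p,q)=\Theta(p,q)+\Theta(p,\sigma q)+\Theta_0(p,q),
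\end{equation}
where $\varkappa$ is rational and nonzero on each component, and $\Theta_0$ has poles only along fibres.
\end{lemma}

\begin{proof}
Let $p_b$ be the point near $o_{i_b}$ with parameter $\zeta_b$. Rescale the $X_b$ in Lemma~\ref{lem:waves} so that $a_b=\ba(p_b)$. Denote by $k_S$ and $\omega_S$ the sums over $S$. The equations of the flow $K$ are
\begin{align*}
(\omega_{ab}-\Lambda(k_{ab}))a_{ab}&=K_2(a_a,a_b),\\
(\omega_{123}-\Lambda(k_{123}))a_{123}&=K_2(a_{12},a_3)+K_2(a_{13},a_2)+K_2(a_{23},a_1)+K_3(a_1,a_2,a_3).
\end{align*}
So the $a_{ab}$ are rational. Since $a_{23}$ has no pole along $p_3=\sigma p_2$, it restricts there to a rational function of $p_2$.

Put $p_1=p$ and $p_2=q$, apply $\bl(p)$ to the second equation, and let $\delta\to0$. The right-hand side tends to the right-hand side of~\eqref{eq:shift}, where $\Theta_0$ comes from the last two terms. On the left, only the pole of $a_{123}$ contributes. Since $\bl\,(d\Lambda/dk)\,\ba=\dot\omega$, the limit is $\varkappa_j(\zeta_2)(\dot\omega(q)-\dot\omega(p))B^{(ij)}$, where $\varkappa_j$ is a nonzero Laurent series independent of $i$.

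For $i=j$, the form $B^{(jj)}d\lambda'$ has residue $2$ on the diagonal. Hence the $\varkappa_j$ are the expansions of one rational function, and the same follows for the $B^{(ij)}$. Finally, the functions $\d\omega_{\nu,0}$ are linearly independent on $\Sigma$, so~\eqref{eq:rank} shows that the $\chi^\nu$ are rational.
\end{proof}

A \emph{polar curve} is an irreducible component of the polar divisor of $B$ that is not a fibre. By~\eqref{eq:rank}, the function $(\d_p+\d_q)B$ has poles only along fibres. Hence $d\lambda(p)=d\lambda(q)$ on every polar curve.

\subsection{Roots}

Choose a countable algebraically closed subfield $C_0\subset\mbC$ over which the hierarchy and all the objects above are defined. A point of a curve defined over $C_0$ is called \emph{generic} if it is not a $C_0$-point. For generic $p\in\Sigma$, let $p+\tau$ denote the flow of $\d$ through $p$. The \emph{root} $\alpha_p$ is the germ at $\tau=0$ of the vector function
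$$
\tau\mapsto\big(k(p+\tau),\ \omega_I(p+\tau)\text{ for all }I\big).
$$
A root determines its point, and $\alpha_{\sigma p}=-\alpha_p$. Put
$$
\langle\alpha_p,\alpha_q\rangle:=\mathop{\mathrm{Res}}_{q'=q}B(p,q')\,d\lambda(q').
$$
Then $\langle\alpha,\pm\alpha\rangle=\pm2$. For each root $\beta$, only finitely many roots $\alpha$ have $\langle\alpha,\beta\rangle\ne0$ or $\langle\beta,\alpha\rangle\ne0$.

\begin{lemma}\label{lem:linear}
For each root $\beta$, the function $\langle\cdot,\beta\rangle$ extends to a linear form on the span of the roots. This form depends only on the components $\omega_{\nu,0}$.
\end{lemma}

\begin{proof}
Suppose that $\sum_a b_a\omega_{\nu,0}(p_a+\tau)=0$ for all $\nu$. By~\eqref{eq:rank}, the function $g=\sum_a b_aB(p_a+\tau,q)$ is annihilated by $\d_\tau+\d_q$. Near $q=o_j$ it is an odd Laurent series in $\zeta'$. The operator $\d_q$ lowers the order of its leading term by $2$, and $\d_\tau g$ cannot cancel the result. So $g=0$ near each $o_j$, and hence for all $q$.
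\end{proof}

\begin{lemma}\label{lem:reduced}
If $\alpha_p-b\alpha_q$ is a constant germ for some $b\in\mbC$, then $\alpha_p=\pm\alpha_q$.
\end{lemma}

\begin{proof}
Clearly $b\ne0$. Since $\omega_{\nu,d}=\d\omega_{\nu,d+1}$, we have $\omega_I(p)=b\,\omega_I(q)$ and $k(p)=b\,k(q)+C$ along the germ, for a constant $C$. These relations and $d\lambda(p)=d\lambda(q)$ hold on the Zariski closure $Z$ of the germ. It is a curve that is finite over a component of each factor.

Go from $q$ to $p$ along $Z$, and return along $(\sigma\times\sigma)Z$. This preserves all $\omega_I$ and adds $2C/b$ to~$k$. The operation can be repeated, and some $\omega_I$ is nonconstant, so $C=0$.

Now take a point of $Z$ with $q=o_j$. There $k(p)=0$, so $p=o_i$ for some $i$. The ratios $\omega_{\nu,0}/k$ show that $i=j$. Then $d\lambda(p)=d\lambda(q)$ gives $\zeta(p)=\pm\zeta(q)$ on $Z$.
\end{proof}

The next lemma is the key step. It imitates the trace argument for root strings in a Lie algebra.

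\begin{lemma}\label{lem:string}
The poles of $B$ along polar curves are simple. For any roots $\alpha$ and $\beta$, the number $\langle\alpha,\beta\rangle$ is an integer, and $s_\beta\alpha:=\alpha-\langle\alpha,\beta\rangle\beta$ is a root.
\end{lemma}

\begin{proof}
We may assume that $\alpha=\alpha_p$ and $\beta=\alpha_q$, where $(p,q)$ lies on a polar curve $Z$. By~\eqref{eq:B}, we may also assume that $\alpha\ne\pm\beta$. Then $(p,q)$ is a generic point of $Z$, and by Lemma~\ref{lem:reduced} no germ $\alpha+m\beta$ is constant.

Let $\alpha+m\beta=\alpha_{p_m}$, $m_-\le m\le m_+$, be the maximal unbroken string of roots through $\alpha$. It is finite, because $\langle\alpha+m\beta,\beta\rangle=\langle\alpha,\beta\rangle+2m$ vanishes for at most one $m$.

\step{Choice of the flow} We claim that $K$ can be chosen, with coefficients in $C_0$, so that:
\begin{enumerate}
\item[(i)] the Wronskian $\Delta=\d k(p)\,\d\omega(q)-\d\omega(p)\,\d k(q)$ is nonzero;
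\item[(ii)] for $m=m_++1$ and $m=m_--1$, the number $\omega(p)+m\omega(q)$ is not an eigenvalue of $\Lambda(k(p)+mk(q))$.
\end{enumerate}
Suppose that $\Delta$ vanishes for all flows. Then $\d\omega_I(p)=b\,\d\omega_I(q)$ along $Z$, with $b=\d k(p)/\d k(q)$. Comparing consecutive values of $d$ shows that $b$ is constant, which contradicts Lemma~\ref{lem:reduced}.

For (ii), the eigenvalues are the numbers $\omega(p')$ at the finitely many points with $k(p')=k(p)+mk(q)$. Suppose that one such point satisfies $\omega_I(p')=\omega_I(p)+m\omega_I(q)$ for all $I$. These relations persist along $Z$, and $p'$ is not constant. The identities $d\omega_{\nu,d+1}=\omega_{\nu,d}\,d\lambda$ then give $d\lambda(p')=d\lambda(p)$. Thus $\alpha+m\beta=\alpha_{p'}$, contrary to the maximality of the string. So a sufficiently general $K$ satisfies (i) and (ii).

\step{Cancellation of poles} Fix $q$, and move all $p_m$ near their initial positions so that $k(p_m)=k(p)+mk(q)$. We regard everything as a function of $k(p)$. By (ii), the functions $\Theta(p_{m_+},q)$ and $\Theta(p_{m_-},\sigma q)$ are regular. The matrix $\Lambda$ has simple spectrum at the generic values $k(p_m)$. So for $m_-\le m<m_+$, modulo regular functions,
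$$
\Theta(p_m,q)\equiv\frac{\bl(p_m)K_2(\ba(p_{m+1}),\ba(\sigma q))\cdot\bl(p_{m+1})K_2(\ba(p_m),\ba(q))}{\omega(p_m)+\omega(q)-\omega(p_{m+1})}\equiv-\Theta(p_{m+1},\sigma q).
$$
At the initial position, the Wronskian of $p_m$ and $q$ equals $\Delta$ for all $m$. Hence the denominator has a simple zero, and $\dot\omega(p_m)\ne\dot\omega(q)$. By~\eqref{eq:shift}, the pole of $B$ is simple.

The sum over $m$ of the right-hand sides of~\eqref{eq:shift} at $(p_m,q)$ is regular. The residue of the $m$-th left-hand side is $-\varkappa(q)\Delta\langle\alpha+m\beta,\beta\rangle/\d k(q)$. Therefore
$$
\sum_{m=m_-}^{m_+}\big(\langle\alpha,\beta\rangle+2m\big)=0.
$$
So $\langle\alpha,\beta\rangle=-(m_++m_-)$, and $s_\beta\alpha=\alpha+(m_++m_-)\beta$ belongs to the string.
\end{proof}

If $n=\langle\alpha,\beta\rangle\ne0$, then also $\langle\beta,\alpha\rangle\ne0$. Otherwise the roots $(s_\alpha s_\beta)^{2m}\alpha=\alpha+2mn\beta$ would all pair to $2$ with $\alpha$, and there are infinitely many of them. Join two roots by an edge if their pairing is nonzero. This graph is locally finite.

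If $\alpha_1,\alpha_2,\alpha_3,\alpha_4$ were a shortest path, then $s_{\alpha_3}\alpha_2$ would be adjacent to both $\alpha_1$ and $\alpha_4$, which is impossible. So the connected components have diameter at most $2$, and they are finite. By Lemmas~\ref{lem:linear}--\ref{lem:string}, \emph{the component $\Phi(p)$ of $\alpha_p$ is an irreducible reduced root system}.

\subsection{Monodromy}

\begin{lemma}\label{lem:PL}
Let $p_0\in\overline\Sigma$ be a point where $d\lambda$ has no pole, and let $\lambda$ be the local primitive vanishing at $p_0$. Take a generic point $p$ near $p_0$ and generic points $q_j$ near $o_j$ with $\zeta(q_j)^2/2=\lambda(p)$. Then the roots $\beta_j=\alpha_{q_j}$ are pairwise orthogonal, and continuation of $\alpha_p$ around $\lambda=0$ gives $s_{\beta_1}\cdots s_{\beta_N}\alpha_p$.
\end{lemma}

\begin{proof}
Orthogonality follows from~\eqref{eq:B}. For $s\in\mbQ$, let $z^s$ act by $\lambda^m\mapsto\frac{\Gamma(m+1)}{\Gamma(m+1+s)}\lambda^{m+s}$, where $m,m+s\notin\mbZ$. These operators commute with $\d_\lambda=z^{-1}$, and $\omega^{(j)}_{\nu,0}=\kappa_jR^{-1}(z)^j_\nu\,\zeta$.

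Fix a nonzero class $a\in\mbQ/\mbZ$. Denote by a superscript $a$ the part of a Puiseux expansion at $p_0$ whose exponents lie in this class. Since $R$ is invertible, there are series $L_j\in z^{a-1/2}\mbC((z))$ such that
$$
\omega^a_{\nu,0}=\sum_jL_j\,\omega^{(j)}_{\nu,0}\qquad\text{for all }\nu.
$$
Let $B^{(j)}$ be the expansion of $B(p,q)$ at $p=o_j$, with coefficients rational in $q$. By~\eqref{eq:rank}, the difference $B^a-\sum_jL_jB^{(j)}$ is annihilated by $\d_\lambda+\d_q$. Its lowest term in $\lambda$ has a nonzero exponent, so the difference vanishes.

Now expand the coefficients at $q=o_l$. The polar curves through $(p_0,o_l)$ lie in the locus $\lambda=\lambda'$, and the poles along them are simple. So the coefficients of $(\lambda'-\lambda)B^a$ have poles of bounded order in $\zeta'$. On the other hand,
$$
B^{(j)}=2\delta_{jl}\sum_{m\ge0}\lambda^{m+1/2}\lambda'^{-m-3/2}+O(1/\zeta').
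$$
Put $g_m=\Gamma(m+\frac32)/\Gamma(m+\frac32+s)$. For large $m$, the coefficient of $\lambda^{m+1/2+s}\lambda'^{-m-1/2}$ in $(\lambda'-\lambda)B^a$ is $2(g_m-g_{m-1})$ times the coefficient of $z^s$ in $L_l$. Since $g_m\ne g_{m-1}$ for $s\ne0$, we conclude that $L_l=0$ unless $a=1/2$, and that $L_l$ is a constant for $a=1/2$.

Let $p'$ be the continuation of $p$. We have shown that the components $\omega_{\nu,0}$ of $\alpha_{p'}$ and of $\alpha_p-2\sum_j L_j\beta_j$ agree. The pairings are integers, so they are preserved by continuation. Since $q_j$ continues to $\sigma q_j$, we get $\langle\alpha_{p'},\beta_j\rangle=-\langle\alpha_p,\beta_j\rangle$. Lemma~\ref{lem:linear} now gives $2L_j=\langle\alpha_p,\beta_j\rangle$. So the roots $\alpha_{p'}$ and $s_{\beta_1}\cdots s_{\beta_N}\alpha_p$ have the same components $\omega_{\nu,0}$. Their Cartan integers in both orders are therefore $2$, and they coincide.
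\end{proof}

Call a \emph{block} a maximal union of components of $\Sigma$ that are linked by polar curves.

\begin{proposition}\label{prop:line}
On each block $\Sigma'$ the form $d\lambda$ has a regular primitive $\lambda$ whose generic fibres are the root systems $\Phi(p)$. They form a local system $\Phi\subset\fh^*$ with monodromy in the Weyl group. The functions $k$ and $\omega_I$ define locally bounded algebraic sections $x(\lambda)$ and $\omega_I(\lambda)$ of $\fh$. The roots corresponding to the points $o_j\in\Sigma'$ form a basis of $\fh^*$, and $x(\lambda)$ is the lift of a regular line.
\end{proposition}

\begin{proof}
\step{The function $\lambda$} The relation $\Phi(p)=\Phi(q)$ is given by compositions of at most two polar curves. So the sets $\Phi(p)$ are the generic fibres of a map from $\overline{\Sigma'}$ to a connected smooth projective curve $S$, and $d\lambda$ descends to $S$.

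The local monodromy in Lemma~\ref{lem:PL} preserves $\Phi(p)$. Therefore $d\lambda$ has no zeros on $S$. There are two possibilities: either all its poles are simple, or $S=\mathbb P^1$ and $\lambda$ is an affine coordinate on~$S$.

In the first case, $d\lambda$ has at most simple poles on $\overline{\Sigma'}$. The identity $d\omega_{j,d+1}=\omega_{j,d}\,d\lambda$ then bounds the pole orders of the $\omega_{j,d}$ uniformly in $d$, so these functions span a finite dimensional space. This is impossible, since $\omega_{j,d}$ vanishes at $o_j$ to order exactly $2d+1$. Hence $\lambda$ is a coordinate on $S$.

Suppose that $\lambda$ has a pole of order $l\ge1$ at a point of $\Sigma'$. All $\omega_{\nu,d}$ are regular there, so they all vanish there, and $\mathrm{ord}\,\omega_{\nu,d+1}=\mathrm{ord}\,\omega_{\nu,d}-l$ for every $d$. This is absurd. Thus every point over $\lambda=\infty$ is a pole of $k$.

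Linear relations between roots are preserved by continuation. So we obtain a local system, whose monodromy lies in $W$ by Lemma~\ref{lem:PL}. Evaluation of the germs at $\tau=0$ is linear, and it defines the sections $x$ and $\omega_I$.

\step{The rank} Let $N'$ be the number of points $o_j$ in $\Sigma'$, which is the degree of $k$ on $\Sigma'$. Put $r_j=\lambda(o_j)$. Join the values $r_j$ by segments to a sufficiently general point $\lambda_*$, and let $\alpha_j$ be the root obtained by continuation from $o_j$. Then
$$
\alpha_j(\omega_{\nu,d+1}(\lambda_*))=\int_{r_j}^{\lambda_*}\frac{(\lambda_*-\lambda)^d}{d!}\,\omega^{(j)}_{\nu,0}\,d\lambda.
$$
Suppose that $\sum b_j\alpha_j=0$. Then the measure $\sum b_j\omega^{(j)}_{\nu,0}d\lambda$ on the union of the segments annihilates all polynomials. By Mergelyan's theorem it is zero. Its leading term at $r_\nu$ gives $b_\nu=0$. Hence the $\alpha_j$ are independent, and $\mathrm{rk}\,\Phi\ge N'$.

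\step{Counting poles} Expand $x=\sum_\varrho x_\varrho\lambda^\varrho$ at infinity. For $\alpha\in\Phi$, let $\varrho_\alpha$ be the leading exponent of $\alpha(x)$. It is positive, and $\sum_\alpha\varrho_\alpha$ is the number of poles of $k$ over $\lambda=\infty$, counted with multiplicity.

A nonzero coefficient $x_\varrho$ is an eigenvector of an element of $W$ with eigenvalue $e^{2\pi i\varrho}$. Some $I_\gamma$ does not vanish on it, so $\varrho\deg I_\gamma\in\mbZ$. Hence $\varrho_\alpha\ge1/h$, and
$$
N'\ge\sum_{\alpha\in\Phi}\varrho_\alpha\ge\frac{|\Phi|}h=\mathrm{rk}\,\Phi\ge N'.
$$
All these inequalities are therefore equalities. So the $\alpha_j$ form a basis, $k$ has no poles over finite $\lambda$, and $x$ grows exactly as $\lambda^{1/h}$. In particular, $x$ and all $\omega_I$ are locally bounded.

It follows that $I_\gamma(x(\lambda))$ is a polynomial of degree at most $(m_\gamma+1)/h$. These polynomials are constant, except for the last one, which is nonconstant because $x$ is unbounded. The roots vanishing on $x(r)$ correspond to the points $o_j$ with $r_j=r$, and they are pairwise orthogonal or opposite. So the line is regular.
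\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{From (a) to (b)}

Let $c\simeq RTc^{\triv,G}$. For each block, Proposition~\ref{prop:line} and (D1) give a Dynkin theory with the same function $x(\lambda)$. Let $c^0\simeq R^0T^0c^{\triv,G^0}$ be their direct sum. We identify its idempotents with those of $c$ by means of the vanishing roots. The two theories have the same $k^{(j)}$, so $G^0=G$ and $T^0=T$.

\step{Comparison of the $R$-matrices} On a block, every locally bounded algebraic section $f$ of $\fh$ is a finite linear combination of the sections $\omega^0_{\gamma,d}$ from (D1). Indeed, the leading coefficient of $f$ at infinity is an eigenvector of the Coxeter element, so its exponent is not an integer. While this exponent is positive, we can lower it by subtracting a combination of the $\omega^0_{\gamma,d}$. Once it is negative, the invariants $I_\gamma(f)$ are entire functions vanishing at infinity, and so $f=0$.

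Apply this to $f=\omega_{\nu,0}$. By~\eqref{eq:dispersion}, we get $R^{-1}=(R^0)^{-1}Q$, where $Q(z)$ is a matrix polynomial with $Q(0)=\Id$. Thus $c\simeq Q^{-1}c^0$.

\step{The inverse of $Q$ is a polynomial} For $f=\sum f_mz^m$, put
$$
\widetilde f=\sum_m \frac{f_m\lambda^{m-1/2}}{\Gamma(m+\frac12)}=\sqrt{2/\pi}\;\d_\lambda\widehat f.
$$
The entries of $\widetilde{(R^0)^{-1}}$ are algebraic by (D1). The derivatives of the entries of $\widetilde R$ are algebraic by Lemma~\ref{lem:rational}. So both matrices continue, with at most polynomial growth, along all but finitely many rays from the origin. The same then holds for their convolution.

Since $Q^{-1}=R(R^0)^{-1}$, this convolution is $\sum_m(Q^{-1})_m\lambda^m/m!$. A pole of the rational function $Q^{-1}$ would make it grow exponentially in an open sector. Hence $Q^{-1}$ has no poles.

\step{The polynomial $Q$ is linear} Apply Proposition~\ref{prop:reciprocal} to $c^0$ and $Q^{-1}$, with $T=0$. Here $E$ is a polynomial. We linearize at the general constant solution $v$, over an algebraic closure $\mathbb K$ of the fraction field of $\mbC[[v]]$.

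By (D2), the DR hierarchy of $c^0$ is polynomial in all its variables; see~\eqref{eq:count} below. Let $\Sigma^0$ be the completed spectral curve of its linearization at $v$, with wave number $k^0$. For $M\in V\otimes\mathbb K[z]$, let $\omega^0_M$ be the eigenvalue of the linearized flow $D_M$, so that $k^0=\omega^0_e$.

The function $k^0$ has $N$ distinct simple poles. To see this, take a small complex $v$. The linearization of the primary flows at $v$ is their linearization at $0$ for the theory shifted by $v$, which is again a sum of Dynkin theories. By (D1), on each summand the roots form $\mathrm{rk}\,\Phi$ orbits of length $h$ under the monodromy at infinity, and $\alpha(x)$ grows as $\lambda^{1/h}$ for every root. This proves the claim for small complex $v$, and hence over $\mathbb K$.

The linearization of the transformed hierarchy has wave number $k'=\omega^0_Y$ and eigenvalues $\omega^0_{M_I}$. By (a), these are the eigenvalues of commuting $N\times N$ matrices that are polynomial in $k'$. The $M_I$ span $V\otimes\mathbb K[z]$, because $Q^{-1}$ is a polynomial and $E\Omega$ has finite rank and vanishes at $v=0$.

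So the construction of Section~\ref{subsec:curve} gives the same complete curve $\Sigma^0$. On it, $k'$ has degree $N$, its zeros are the $o_j$, and $k^0$ is regular away from the poles of $k'$. Therefore $k'$ and $k^0$ have the same divisor, and $k'/k^0$ is locally constant.

Now take the terms linear in $v$. For constant $v$,
$$
Y=e+E(z,0)v+O(v^2),\qquad E(z,0)=\frac{\Id-Q(z)}z.
$$
So for every $v\in V$ and every $j$, the dispersion function of $c^0$ associated with $E(z,0)v$ on the $j$-th branch is a constant multiple of $k^{(j)}$. The vanishing roots span $\fh^*$, so the corresponding section is $O(\lambda^{1/h})$ on each block. By (D1), $E(z,0)v$ is then independent of $z$ and lies in the span of the $\un_s$.

Thus $Q=\Id-zA$, and the image of $A$ lies in this span. Since $Q^{-1}$ is a polynomial, $A$ is nilpotent. This proves (b).

\subsection{From (b) to (a)}

For a Dynkin theory the polynomials $\Omega^n_{\mu,d}$ are finite. Indeed, by (D2) and their uniqueness, they are quasi-homogeneous for the positive weights $1-q_\gamma$ of $v^\gamma_*$, $2/h$ of $\eps^2$, and $1-q_\gamma$ of the coordinates of the shift point.

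For $R=(\Id-zA)^{-1}$ we have $E=A(\Id+wA)^{-1}$. This is a polynomial in $w$, it does not depend on $z$, and it takes values in the span of the $\un_s$. Therefore
$$
Y=\sum_s\rho_s\un_s,\qquad M_{\nu,d}=z^d(\Id-zA)e_\nu+\sum_s\pi_{s;\nu,d}\un_s.
$$
The coefficients $\rho_s$ and $\pi_{s;\nu,d}$ solve linear systems with finite right-hand sides and with the matrix $\Id-H$, where $H$ is the restriction of $E\Omega$ to the span of the $\un_s$. The entries of $H$ are finite and vanish at the origin. So all these coefficients are almost finite.

On the variables of the $s$-th summand, $D_Y$ acts as $\rho_s\d_x$. Thus $D_Y^nv$ equals $(\rho_s|_{\eps=0})^nv_n$ plus almost finite terms that are at least quadratic in the jets of positive order. Inverting this substitution degree by degree in these jets gives an almost finite substitution. So the hierarchy of Proposition~\ref{prop:reciprocal} is of almost finite type.

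If $A^2=0$, then $E=A$, and $H$ is linear in $v$ and contains no derivatives. The substitution is then triangular with a finite inverse, and the hierarchy is of finite type. Theorem~\ref{thm:main} is proved.\qed

\section{Finite type in the DR variables}

\subsection{Proof of Theorem~\ref{thm:triangular}}

We count degrees as in~\cite{BG23}. The pullback of $\lambda_g\DR_g$ to the stratum of a tree is the product of the classes $\lambda_{g(v)}\DR_{g(v)}$ at the vertices. So the contribution of a tree to $P_{\nu,d}$ is a sum of products of integrals over the vertices.

Each vertex belongs to one summand $c^{[t]}$. Apart from the leg that carries $\psi_2^d$, its inputs are of two kinds: \emph{primary} inputs $\varphi_\gamma$ without psi-classes, and inputs $\psi\un_t$. Each edge coming from a child gives the primary input $\un_t$. Consider a vertex of genus $g$ without the leg number $2$, whose output is the $\varphi_\mu$-component with $\psi^n$. By (D2), its integral vanishes unless
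\begin{equation}\label{eq:count}
\frac{2g}h+\sum_{\text{primary inputs}}(1-q_\gamma)+\mathrm w=2+n-q_\mu.
\end{equation}
At the vertex with the leg number $2$, the right-hand side increases by at most $d+1$. The exponent $n$ is bounded, because $A$ is nilpotent. So the genus and the number of children of every vertex are bounded in terms of $d$.

Under the assumption of the theorem, the index $t$ increases strictly from a vertex to its children. Hence the trees have at most $m$ levels, and their total genus is bounded.\qed

\begin{example}\label{ex:new}
Triangularity is not necessary. Let $c^0$ be of type $A_{h-1}$ with $h\ge4$. Put $A=e\otimes\ell$, where $\ell$ is a multiple of the coordinate of weight $3/h$. Then $Ae=0$, so $(\Id+zA)c^0$ is an F-CohFT with unit.

At a vertex that is not the root and does not carry the leg number $2$, the right-hand side of~\eqref{eq:count} is $1+3/h$. A child contributes $1$ to the left-hand side, and all nonzero weights are at least $2/h$. So if such a vertex has children, it has exactly one, and its genus is $0$. The total genus is again bounded, and the DR hierarchy is of finite type.
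\end{example}

\subsection{Proof of Theorem~\ref{thm:ADE}}

One direction is the case $A=0$ of Theorem~\ref{thm:triangular}. Conversely, let $c$ be a semisimple CohFT whose DR hierarchy is of finite type, and write $c\simeq(\Id-zA)^{-1}c^0$.

\step{Consequences of the metric} By Teleman's theorem~\cite{Tel12}, the CohFT $c$ is determined by its Frobenius algebra and an $R$-matrix with $R(z)R^*(-z)=\Id$. By uniqueness, this is the $R$-matrix of Theorem~\ref{thm:BRR}. Hence $E^i_j(z,w)G^j=E^j_i(w,z)G^i$.

By~\eqref{eq:B}, the function $\d_pB(p,q)$ is then symmetric in $p$ and $q$, and so $\langle\alpha,\beta\rangle=\langle\beta,\alpha\rangle$. Thus all the root systems are simply laced, and $c^0$ is a CohFT. It has the same $G$ as $c$, and hence the same metric $\eta$. It follows that $(\Id-zA)(\Id+zA^*)=\Id$, that is, $A^*=A$ and $A^2=0$. So
$$
A=\sum_{s,t}a_{st}\,\un_s\otimes\eta(\un_t,\cdot)
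$$
for a symmetric matrix $a$. If we show that $a=0$, then $R=R^0$, and $c=c^0$ by Teleman's theorem.

\step{A determinant} Let $\mathcal P(u)$ be given by the formula for $P_{\nu,d}$ with the second marked point removed. By the dilaton equation, the flux $P_{e,1}$ is obtained from $\mathcal P$ by multiplying the term with indices $(g,n)$ by $2g-1+n$. So $\mathcal P$ is finite.

Let $\mathcal P^0(U)$ be the same series for $c^0$, with inputs $U(\psi)$ for a $V[z]$-valued field $U$. Since $A^2=0$, the sum over trees shows that the finite differential polynomial $Z=u+A\mathcal P(u)$ satisfies
\begin{equation}\label{eq:fixed}
Z=u+A\mathcal P^0(Z-zAu).
\end{equation}
Linearize this equation at a constant $u$, in a direction $\delta u$ with wave number $k$ and with values in the image of $A$. Then $A\,\delta u=0$, and $\delta Z$ lies in the span of the $\un_t$.

We need the derivative of $\eta(\un_t,\mathcal P^0)$ along $\un_t$. For this output, the right-hand side of~\eqref{eq:count} is $1+2/h$. The input $\un_t$ contributes $1$ to the left-hand side. So only genera $0$ and $1$ occur, and in genus $1$ there is no other primary input. Put
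$$
N_t=\dim V_t,\qquad \rho_t=1+\sum_sa_{ts}\,\eta(\un_s,u).
$$
We have $\int_{\DR_1(-1,1)}\lambda_1=1/24$ and $\eta(\un_t,\sum_jG^je_j)=N_t$. By the dilaton equation, the inputs $-\psi Au$ contribute the factor $\rho_t^{-2}$ in genus $1$. In the basis $\un_t$, equation~\eqref{eq:fixed} therefore gives
$$
\delta Z=(1-aD)^{-1}\delta u,\qquad D=\mathrm{diag}\Big(d_t(u)+\frac{N_tk^2}{24\rho_t^2}\Big),
$$
where $d_t(u)$ is the genus $0$ contribution. Since $Z$ is finite, $(1-aD)^{-1}a$ is polynomial in $k$. Then so is $(1-aD)^{-1}=1+(1-aD)^{-1}aD$. Hence $\det(1-aD)$ does not depend on $k$.

\step{A Hessian} Suppose that $r=\mathrm{rk}\,a>0$. Write $a=b\,a'\,b^{\mathsf T}$, where $a'$ is an invertible $r\times r$ matrix and $b$ has rows $b_t$. Then $\rho_t=1+b_t\theta$, where $\theta\in\mbC^r$ is a surjective linear function of $u$. Up to a nonzero factor, the coefficient of $k^{2r}$ in $\det(1-aD)$ is
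$$
\det\Big(\sum_tN_t\frac{b_t^{\mathsf T}b_t}{\rho_t^2}\Big),
$$
which is, up to sign, the Hessian determinant of $\sum_tN_t\log\rho_t$ with respect to $\theta$.

Such a Hessian never vanishes identically if the weights $N_t$ are positive and the linear parts of the affine functions $\rho_t$ span the dual space (cf.~\cite{Var95}). This follows by induction on $r$. Along a hyperplane $\rho_s=0$, the coefficient of its double pole is a nonzero multiple of the product of two factors. One is the sum of the weights of those $\rho_t$ that vanish on the hyperplane. The other is the Hessian of the remaining terms restricted to the hyperplane.

We have reached a contradiction, so $a=0$. Theorem~\ref{thm:ADE} is proved.\qed

\end{document}
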